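\documentclass{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\title[Strassen's LIL and Extremes]{A Gumbel Law and an Integral Test for Strassen's Functional LIL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\begin{abstract}
We find the upper and lower classes for the uniform distance from rescaled Brownian motion to Strassen's limit set, and prove that the tail supremum of this distance has Gumbel fluctuations. The results carry over to random walks.
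\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\{B(t)\}_{t\ge0}$ is a linear Brownian motion started at $0$, and $\LL_k$ is the $k$th iterate of $\ln$. Let $\K$ be the set of absolutely continuous $f:[0,1]\to\R$ with $f(0)=0$ and $\int_0^1f'(s)^2\,ds\le1$, and put
\begin{equation}
D(t)=\inf_{f\in\K}\ \sup_{0\le s\le1}\left|\frac{B(ts)}{\sqrt{2t\LL_2t}}-f(s)\right|.
\end{equation}
The functional law of the iterated logarithm (LIL) of \citet{strassen} includes the assertion that
\begin{equation}\label{flil}
\sup_{s\ge t}D(s)\to0\quad\text{a.s. as }t\to\infty.
\end{equation}
For the scalar LIL, two theorems describe the error: the integral test of \citet{erdos}, and the Gumbel limit of \citet{kls}. We prove the counterparts of both for \eqref{flil}.

Two explicit constants appear. The increasing function
\begin{equation}
\Theta(m)=1-\sum_{j=1}^\infty\frac1{m+\pi^2j^2/8}\qquad(m>0)
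\end{equation}
has a single zero $\kappa$. For $m>\kappa$ let
\begin{equation}
J(m)=\int_0^{\sqrt{m-\kappa}}\sqrt{\Theta(m-x^2)}\,dx.
\end{equation}
We will see that $J(m)/m^{3/2}$ has a unique maximizer $H$. Set
\begin{equation}\label{constants}
v=\frac{2H^{3/2}}{3\sqrt3\,J(H)},\qquad \rho=\frac{2H}{3v},\qquad
c=\left(\frac v4\right)^{1/3},\qquad a=6\rho.
\end{equation}
Numerically $c\approx0.83$ and $a\approx3.0$; these values play no part in the proofs.

\begin{theorem}\label{main}
There is a bounded nonrandom function $\beta$ such that, for every $x\in\R$,
\begin{equation}\label{gumbel}
\lim_{t\to\infty}\P\left\{a\LL_2t\left(\sup_{s\ge t}D(s)-\frac c{(\LL_2t)^{2/3}}\right)
-\frac16\LL_3t-\beta(t)\le x\right\}=\exp\left(-e^{-x}\right).
\end{equation}
\end{theorem}

The almost sure behavior is decided by an integral.

\begin{theorem}\label{test}
If $\psi$ is a nondecreasing real function, then
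\begin{equation}
\P\left\{D(t)>\frac c{(\LL_2t)^{2/3}}+\frac{\psi(t)}{a\LL_2t}\ \text{ for arbitrarily large }t\right\}
\end{equation}
is $0$ or $1$ according as
\begin{equation}\label{integral}
\int^\infty\frac{e^{-\psi(t)}}{t\,\ln t\,\sqrt{\LL_2t}}\,dt
\end{equation}
converges or diverges.
\end{theorem}

In the scalar case, the tail supremum obeys a strong law on the scale $\LL_3t/\LL_2t$ \citep[Theorem 1.2]{kls}. Here it oscillates on that scale.

\begin{theorem}\label{strong}
Almost surely, the lower and upper limits of
\begin{equation}
\frac{a\LL_2t}{\LL_3t}\left(\sup_{s\ge t}D(s)-\frac c{(\LL_2t)^{2/3}}\right)\qquad(t\to\infty)
\end{equation}
are $1/6$ and $1/2$, respectively.
\end{theorem}

The rate in \eqref{flil} was studied by \citet{bolt78}, \citet{grill87}, and \citet{gk}. The sharpest published statement we know is due to \citet{grill92} and \citet{talagrand}:
\begin{equation}
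0<\limsup_{t\to\infty}(\LL_2t)^{2/3}D(t)<\infty\qquad\text{a.s.}
\end{equation}
This upper limit is our $c$. The three theorems describe what happens beyond that first term, down to the scale $1/\LL_2t$ of the fluctuations. The bounded term $\beta$ is not evaluated.

The proofs rest on an estimate, sharp up to a constant factor, for the energy of the taut string that follows $B$ in a tube. The connection between that energy and Strassen's law is discussed by \citet{ls}. The renewal structure of the string was found by \citet{schertzer}, and its limiting slope distribution by \citet{lp}. Our product formula for the string is a two-sided relative of the description of the concave majorant by \citet{groeneboom}. We combine it with Laplace's method, in the spirit of \citet{bolt86}, and with a blocking argument of the kind introduced by \citet{pickands}. The inequality of \citet{ehrhard}, a classical source of regularity for Gaussian suprema \citep{lifshits}, takes the place of local limit theorems.

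We write $C$ for positive constants that may change from line to line, and $X\asymp Y$ for $Y/C\le X\le CY$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2[0,1]$.

\section{A Variational Problem}

The partial fraction expansion of $\coth$ gives
\begin{equation}\label{factor}
\Theta(m)=\left(\tanh z-\frac1z\right)\left(\coth z-\frac1z\right),\qquad z=\sqrt{2m}.
\end{equation}
So $m=\kappa$ corresponds to $z\tanh z=1$. Since $\frac54\tanh\frac54>1$, we have $\kappa<4/5$. The function $\Theta$ is concave, $\Theta'>0$, and $\Theta(\infty)=1$. Hence
\begin{equation}
\mu(\theta)=\Theta^{-1}(\theta^2)\qquad(|\theta|<1)
\end{equation}
is smooth and even, with $\mu(0)=\kappa$ and $\mu''>0$. Let $\HH$ be the space of absolutely continuous $\theta$ on $[0,1]$ with $\theta(0)=0$ and $\theta'\in L^2$. When $\sup|\theta|<1$, put
\begin{equation}
I(\theta)=\int_0^1\mu(\theta(s))\,ds.
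\end{equation}

\begin{lemma}\label{var}
The maximizer $H$ exists and is unique, $0<\rho<1$, and $v>2\kappa$. The maximum of $I$ over $\rho\K$ is $\rho v$, and it is attained only at one pair $\pm\theta_*$. The function $\phi=\theta_*'/\rho$ has norm $1$. With $\nu=\rho/v$, there is $\delta>0$ such that, for all $\zeta\in\HH$,
\begin{align}
\int_0^1\mu'(\theta_*)\zeta\,ds&=v\langle\phi,\zeta'\rangle,\label{first}\\
\nu\int_0^1\mu''(\theta_*)\zeta^2\,ds&\le(1-\delta)\|\zeta'\|^2\qquad\text{if }\langle\phi,\zeta'\rangle=0.\label{second}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: The shape of $J$.} Put $\kappa_j=\kappa+\pi^2j^2/8$. Then $\sum_j1/\kappa_j=1$, and
\begin{equation}\label{pick}
\Theta(\kappa+y)=\sum_{j\ge1}\frac y{\kappa_j(\kappa_j+y)}.
\end{equation}
Also $J(\kappa+y)^2=yS(y)$, where
\[
S(y)=\left(\int_0^1\sqrt{\Theta(\kappa+y(1-x^2))}\,dx\right)^2.
\]
For $y$ in the upper half-plane, \eqref{pick} lies in the upper half-plane, so its square root lies in the first quadrant. The quadrant is convex. Thus $S$ is analytic off $(-\infty,0]$, positive on $(0,\infty)$, and maps the upper half-plane into itself. Every such function has the form $b_0+b_1y+\int_{(0,\infty)}y(y+t)^{-1}\varsigma(dt)$, with $b_0,b_1\ge0$ and $\varsigma$ a measure \citep[Theorem 6.2]{ssv}. Since $S(0+)=0$ and $S(\infty)=1$, here $b_0=b_1=0$ and $\varsigma$ has mass one. Differentiating $yS(y)$, we obtain
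\begin{equation}\label{Jconvex}
0<(J^2)'<1,\qquad(J^2)''>0.
\end{equation}
Moreover $J$ is concave, as the geometric mean of two concave functions.

It follows that $2mJ'-3J$ is strictly decreasing. The ratio $J(m)/m^{3/2}$ tends to $0$ at $\kappa$ and at $\infty$. So it has exactly one maximizer $H$, and $2HJ'(H)=3J(H)$. Substituting in \eqref{constants} gives
\begin{equation}\label{relations}
\rho^2=(J^2)'(H),\qquad\nu=2J'(H)^2,\qquad\rho v=H-\frac{J(H)}{2J'(H)}.
\end{equation}
In particular $\rho<1$.

By \eqref{pick}, $\Theta(\kappa+y)\le y/\kappa_1$, whence $J(H)\le\frac\pi4(H-\kappa)/\sqrt{\kappa_1}$. Since $H^3\ge\frac{27}4\kappa(H-\kappa)^2$ and $\kappa<4/5$,
\[
v^2\ge\frac{16\kappa\kappa_1}{\pi^2}=\kappa\left(2+\frac{16\kappa}{\pi^2}\right)>4\kappa^2.
\]

\emph{Step 2: The maximizer.} By compactness, $I$ has a maximizer $\theta$ in $\rho\K$, and clearly $\|\theta'\|=\rho$. Comparison with $\int_0^\cdot|\theta'|$ shows that $\theta$ is monotone, say nondecreasing. Lagrange's rule gives $\tilde\nu>0$ with
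\begin{equation}\label{EL}
\theta''=-\tilde\nu\mu'(\theta),\qquad\theta(0)=0,\qquad\theta'(1)=0.
\end{equation}
Thus $\theta'=\sqrt{2\tilde\nu(m-\mu(\theta))}$, where $m=\mu(\theta(1))>\kappa$. Now $J(m)$ is the area of $\{(x,y)\in\R_+^2:\mu(y)+x^2\le m\}$, so that $J(m)=\int_0^1\sqrt{(m-\mu(y))_+}\,dy$. Changing variables from $s$ to $\theta(s)$, we find
\begin{equation}\label{period}
\tilde\nu=2J'(m)^2,\qquad\|\theta'\|^2=(J^2)'(m),\qquad I(\theta)=m-\frac{J(m)}{2J'(m)}.
\end{equation}
Conversely, every $m>\kappa$ yields a solution $\theta_m$ of \eqref{EL} satisfying \eqref{period}, and $\theta_m$ depends smoothly on $m$. By \eqref{Jconvex} and \eqref{relations}, the maximizer has $m=H$. This proves uniqueness, gives $I(\theta_*)=\rho v$ and $\tilde\nu=\nu$, and yields \eqref{first} on integrating \eqref{EL} by parts.

\emph{Step 3: Nondegeneracy.} Let $\langle\phi,\zeta'\rangle=0$. Expand $I$ to second order along the curve $(1-\eta^2\|\zeta'\|^2/\rho^2)^{1/2}\theta_*+\eta\zeta$, which lies in $\rho\K$. This gives \eqref{second} with $\delta=0$.

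The quadratic form on the left of \eqref{second} is compact. So if no $\delta>0$ works, equality holds with $\delta=0$ for some $\zeta\ne0$ with $\langle\phi,\zeta'\rangle=0$. Then $\zeta'(1)=0$ and, for some $\alpha\in\R$,
\begin{equation}\label{jacobi}
\zeta''+\nu\mu''(\theta_*)\zeta+\alpha\mu'(\theta_*)=0,\qquad\zeta(0)=0.
\end{equation}
The pairs $(\zeta,\alpha)$ that solve \eqref{jacobi} form a plane. One of them is $(s\theta_*'(s),2\nu)$, and it has $\zeta'(1)=\theta_*''(1)\ne0$. So those with $\zeta'(1)=0$ form a line. That line contains $\partial_m(\theta_m,2J'(m)^2)|_{m=H}$, for which $\langle\theta_*',\zeta'\rangle=\frac12(J^2)''(H)>0$. Hence it contains no nonzero $\zeta$ with $\langle\phi,\zeta'\rangle=0$, a contradiction.
\end{proof}

\section{A Tail Estimate}

For $T,r>0$ define the energy of the taut string,
\[
\En(T,r)=\min\left\{\int_0^Th'(s)^2\,ds:\ h(0)=0,\ \sup_{s\le T}|B(s)-h(s)|\le r\right\},
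\]
and write $\En(T)=\En(T,1)$. The energy increases with $T$ and decreases with $r$. By scaling, $\En(T,r)$ has the law of $\En(T/r^2)$. Moreover,
\begin{equation}\label{link}
D(t)>\e\quad\Longleftrightarrow\quad\En\left(t,\e\sqrt{2t\LL_2t}\right)>2\LL_2t.
\end{equation}

\begin{theorem}\label{tail}
Fix $K>0$. For all large $T$, uniformly in $|\lambda-vT^{3/2}|\le KT$,
\begin{equation}\label{taileq}
\P\left\{\En(T)>\lambda^2\right\}\asymp
T^{-5/2}\exp\left\{-\frac{\lambda^2}2-\rho\left(\frac\lambda{\sqrt T}-vT\right)\right\}.
\end{equation}
\end{theorem}

We begin by imposing the constraint only at random times. Let $\Pi$ be a Poisson process of rate $N$ on $(0,T)$, independent of $B$. Let $h$ minimize $\int_0^Th'^2$ subject to $h(0)=0$ and $|B-h|\le1$ on $\Pi$, and call the minimum $\En_N$. Take the Poisson processes to be nested as $N\uparrow\infty$. Their union is dense, and sets of bounded energy are compact in $C[0,T]$. Therefore $\En_N\uparrow\En(T)$ a.s.

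By the Kuhn--Tucker conditions, a feasible $h$ is the minimizer if and only if
\begin{equation}\label{KT}
h'=\sum_{i=1}^n\sigma_id_i\mathbf 1_{[0,t_i)},\qquad B(t_i)-h(t_i)=\sigma_i\quad(1\le i\le n),
\end{equation}
for some $n\ge0$, points $t_1<\dots<t_n$ of $\Pi$, signs $\sigma_i=\pm1$, and numbers $d_i>0$. These data are determined by $h$. We study them under the measure
\[
\Q[F]=\E\left[e^{\En_N/2}F\right].
\]
Let $q_s(x,y)$ be the transition density of Brownian motion killed at rate $N$ outside $[-1,1]$. For $\sigma,\tau=\pm1$ put
\[
k_0(s)=\sqrt N\,s\,q_s(0,1),\qquad k_{\sigma\tau}(s)=Ns\,q_s(\sigma,\tau),\qquad
k_\infty(s)=\sqrt N\int_\R q_s(1,y)\,dy.
\]

\begin{lemma}\label{product}
We have $\Q\{n=0\}\le1$. For $n\ge1$, the $\Q$-density of $(t_i,\sigma_i,d_i)_{i\le n}$ is
\begin{equation}\label{density}
k_0(t_1)\left(\prod_{i=2}^nk_{\sigma_{i-1}\sigma_i}(t_i-t_{i-1})\right)k_\infty(T-t_n)\,e^{-d_1-\dots-d_n}.
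\end{equation}
\end{lemma}

\begin{proof}
On $\{n=0\}$ the energy vanishes, which gives the first claim. For $n\ge1$ we use the multivariate Mecke formula \citep[Theorem 4.4]{lastpenrose}. It turns the sum over choices of $n$ points of $\Pi$ into an integral against $N^n\,dt_1\cdots dt_n$, the remaining points again forming a Poisson process of rate $N$.

Fix the $t_i$ and $\sigma_i$, and put $t_0=\sigma_0=0$ and $s_i=t_i-t_{i-1}$. The candidate string $h$ interpolates linearly between the values $B(t_i)-\sigma_i$ and is constant after $t_n$. Let $p_i$ be its slope on $(t_{i-1},t_i)$ and $p_{n+1}=0$, so that $d_i=\sigma_i(p_i-p_{i+1})$. The increments of $B$ are $p_is_i+\sigma_i-\sigma_{i-1}$. If $\varphi_s$ denotes the $N(0,s)$ density, then $(d_1,\dots,d_n)$ has density
\[
\prod_is_i\,\varphi_{s_i}(p_is_i+\sigma_i-\sigma_{i-1})
=\exp\left(-\frac12\sum_ip_i^2s_i-\sum_id_i\right)\prod_is_i\,\varphi_{s_i}(\sigma_i-\sigma_{i-1}),
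\]
by summation by parts. The weight $e^{\En_N/2}$ cancels the quadratic term.

Given the $B(t_i)$, the process $B-h$ consists of independent Brownian bridges from $\sigma_{i-1}$ to $\sigma_i$, followed by a Brownian motion started at $\sigma_n$. So the remaining points of $\Pi$ obey the constraint with conditional probability
\[
\prod_i\frac{q_{s_i}(\sigma_{i-1},\sigma_i)}{\varphi_{s_i}(\sigma_i-\sigma_{i-1})}\int_\R q_{T-t_n}(\sigma_n,y)\,dy.
\]
Multiplying these factors and $N^n$ gives \eqref{density}.
\end{proof}

We need some facts about the kernels. The fraction of time spent above the starting point is uniform for a Brownian bridge and arcsine for Brownian motion. Hence $q_s(1,1)\le(Ns^{3/2})^{-1}$ and $\int q_s(1,y)\,dy\le C(Ns)^{-1/2}$. Since $q_s(x,y)^2\le q_s(x,x)q_s(y,y)$, we get, uniformly in $N$,
\begin{equation}\label{kbound}
k_0(s)\le C,\qquad k_{\sigma\tau}(s)\le Cs^{-1/2},\qquad k_\infty(s)\le Cs^{-1/2}.
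\end{equation}
Put $k=k_{++}+k_{+-}$. Both $k_\infty(s)$ and $k(s)/s$ are nonincreasing. For the latter, note that it equals $\frac N2\int(q_{s/2}(1,y)+q_{s/2}(-1,y))^2\,dy$, and that the semigroup contracts $L^2$.

A hat denotes the Laplace transform in $s$, at $m>0$. Let $z=\sqrt{2m}$ and $\omega=\sqrt{2(m+N)}$. Solving $(m+N\mathbf 1_{\{|x|>1\}}-\frac12\partial_x^2)\hat q(x,y)=\delta_y$ gives
\[
\hat q(x,1)+\hat q(x,-1)=\frac2{\omega+z\tanh z}\times
\begin{cases}\cosh(zx)/\cosh z&\text{if }|x|\le1,\\ e^{-\omega(|x|-1)}&\text{if }|x|\ge1,\end{cases}
\]
and $\hat q(1,1)-\hat q(1,-1)=2/(\omega+z\coth z)$. Multiplication by $s$ corresponds to $-d/dm$. So, as $N\to\infty$,
\begin{equation}\label{klimit}
\begin{split}
1-\hat k_{++}-\hat k_{+-}&\to\tanh z\,(\tanh z-1/z),\\
1-\hat k_{++}+\hat k_{+-}&\to\coth z\,(\coth z-1/z),\\
\hat k_0\to\frac{\sinh z}{\sqrt2\,z\cosh^2z},&\qquad\hat k_\infty\to\frac{\sqrt2\tanh z}z.
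\end{split}
\end{equation}
These are Laplace transforms, so the convergence is locally uniform, along with derivatives. By \eqref{factor}, the product of the first two limits is $\Theta(m)$.

Finally, $z^{-1}\tanh z=\sum_{j\text{ odd}}(m+\pi^2j^2/8)^{-1}$, and $\hat k\to\frac d{dm}(z\tanh z)$. Hence $k(s)\,ds$ and $k_\infty(s)\,ds$ converge vaguely to measures with strictly positive densities. In particular,
\begin{equation}\label{klower}
\liminf_{N\to\infty}\int_1^2k(s)\,ds>0,\qquad\liminf_{N\to\infty}k_\infty(x)>0\quad\text{for each }x>0.
\end{equation}

Rescale the slope by setting $g(s)=h'(Ts)/T$ for $0\le s\le1$. Then $\En_N=T^3\|g\|^2$, and for $\theta\in\HH$,
\begin{equation}\label{linear}
T\langle\theta',g\rangle=\sum_i\sigma_id_i\,\theta(t_i/T).
\end{equation}

\begin{lemma}\label{laplace}
Fix $\theta_0\in(0,1)$ and $C_0>0$. For all large $T$ and all $N\ge N_0(T)$, with constants independent of $T$ and $N$,
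\begin{equation}\label{L1}
\Q\left[e^{T\langle\theta',g\rangle}\right]\asymp e^{TI(\theta)},
\end{equation}
uniformly over $\theta\in\HH$ with $\sup|\theta|\le\theta_0$ and $\|\theta'\|\le C_0$. Also,
\begin{equation}\label{L2}
\Q\left[e^{\theta_0(d_1+\dots+d_n)}\right]\le e^{CT}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{density} and \eqref{kbound}, the left side of \eqref{L2} is at most $\sum_nC^nT^{n/2}/\Gamma(1+n/2)$. This proves \eqref{L2}.

For $|y|\le\theta_0$ and large $N$, the equation $(1-\hat k_{++}(m))^2-\hat k_{+-}(m)^2=y^2$ has a solution $m=\mu_N(y)$ such that $\mu_N\to\mu$ in $C^1[-\theta_0,\theta_0]$. Choose $N_0(T)$ so large that $T|\mu_N-\mu|\le1$ and $\mu_N\ge\kappa/2$. At $m=\mu_N(y)$, put $w_+(y)=\hat k_{+-}$ and $w_-(y)=1-\hat k_{++}-y$. Then
\begin{equation}\label{eigen}
\sum_\tau\hat k_{\sigma\tau}(\mu_N(y))\,w_\tau(y)=(1-\sigma y)\,w_\sigma(y).
\end{equation}
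For $m\ge\kappa$, the first limit in \eqref{klimit} is nonnegative and strictly smaller than the second. It follows that $w_\pm\asymp1$ and $|w_\pm'|\le C$ for large $N$. Define
\[
R_\sigma(x,y)=\sum_\tau w_\tau(y)\int_0^\infty k_{\sigma\tau}(x+s)\,e^{-\mu_N(y)s}\,ds.
\]
By \eqref{kbound} and \eqref{klower}, $R_\sigma\le C$ everywhere and $R_\sigma\ge1/C$ for $x\le1$.

We also have $|\partial_yR_\sigma|\le CR_\sigma$. Indeed, $k(x+s)/(x+s)$ decreases in $s$. So the mean of $s$ under the density proportional to $k(x+s)e^{-\mu_Ns}$ is at most its mean under the density proportional to $(x+s)e^{-\mu_Ns}$, which is at most $2/\mu_N$.

Write $\vartheta(t)=\theta(t/T)$, and let $Z$ be the left side of \eqref{L1}. Integrating out $d_i$ produces the factor $(1-\sigma_i\vartheta(t_i))^{-1}$. Therefore
\begin{equation}\label{Z}
Z=\Q\{n=0\}+\int_0^TF(s)\,k_\infty(T-s)\,ds,\qquad F=F_++F_-,
\end{equation}
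where $F_\pm$ are the bounded nonnegative solutions of
\begin{equation}\label{volterra}
(1-\tau\vartheta(t))F_\tau(t)=k_0(t)+\sum_\sigma\int_0^tF_\sigma(s)\,k_{\sigma\tau}(t-s)\,ds.
\end{equation}
Consider the absolutely continuous function
\[
V(t)=\sum_\sigma\int_0^tF_\sigma(s)\,R_\sigma(t-s,\vartheta(t))\,ds.
\]
We have $\partial_xR_\sigma=\mu_NR_\sigma-\sum_\tau k_{\sigma\tau}(x)w_\tau$. Also $R_\sigma(0,y)=(1-\sigma y)w_\sigma(y)$ by \eqref{eigen}. Hence \eqref{volterra} yields
\[
V'=(w_++w_-)(\vartheta)\,k_0+\bigl(\mu_N(\vartheta)+O(|\vartheta'|)\bigr)V\qquad\text{a.e.}
\]
Put $M(t)=\int_0^t\mu_N(\vartheta)$. Since $\int_0^T|\vartheta'|\le C_0$,
\[
V(t)\asymp e^{M(t)}\int_0^tk_0(s)e^{-M(s)}\,ds.
\]
Thus $V(t)\le Ce^{M(t)}$ for all $t\le T$. By \eqref{kbound} and the limit of $\hat k_0$, also $V(T)\ge e^{M(T)}/C$ when $T$ is large.

Now $\int_{(t-1)_+}^tF\le CV(t)$ and $M'\ge\kappa/2$, so $\int_0^tF\le Ce^{M(t)}$. Insert \eqref{volterra} in \eqref{Z}, and use \eqref{kbound} and $\int_s^T[(t-s)(T-t)]^{-1/2}dt=\pi$. This gives
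\[
Z\le1+C\sqrt T+C\int_0^TF\le Ce^{M(T)}.
\]
In the other direction,
\[
V(T)\le C\int_0^TF\le Ce^{M(T)-\kappa x/2}+C\int_{T-x}^TF.
\]
For a large fixed $x$ this forces $\int_{T-x}^TF\ge e^{M(T)}/C$. Then $Z\ge e^{M(T)}/C$ by \eqref{Z}, \eqref{klower}, and the monotonicity of $k_\infty$. Finally, $|M(T)-TI(\theta)|\le1$.
\end{proof}

Take $\theta=0$ in \eqref{L1} and let $N\to\infty$. By monotonicity in $T$, scaling, and Markov's inequality,
\begin{equation}\label{crude}
\P\{\En(T,r)>y\}\le C\exp\left(\frac{\kappa T}{r^2}-\frac y2\right)\qquad\text{for all }T,r>0,\ y\in\R.
\end{equation}
The next step passes from linear functionals of $g$ to its norm.

\begin{proposition}\label{norm}
For all large $T$, uniformly in $|\tilde\rho-\rho|\le T^{-1/2}$,
\begin{equation}
\E\exp\left\{\frac{\En(T)}2+\tilde\rho\left(\sqrt{\frac{\En(T)}T}-vT\right)\right\}\asymp1.
\end{equation}
\end{proposition}

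\begin{proof}
By monotone convergence, it suffices to prove that $\Q[e^{T\tilde\rho\|g\|}]\asymp e^{T\tilde\rho v}$ for all large $N$. Take $\theta_0=(1+\rho)/2$ in Lemma \ref{laplace}.

We have $\|g\|\ge\langle\phi,g\rangle$. Also $I(\tilde\rho\theta_*/\rho)\ge\tilde\rho v$, by convexity and \eqref{first}. So the lower bound follows from \eqref{L1}. For the upper bound, fix a large $C_1$ and a small $\eta>0$, and consider three regions.

\emph{Region 1: $\sum d_i>C_1T$.} Since $T\|g\|\le\sum d_i$, \eqref{L2} shows that this region contributes at most $\exp\{CT-(\theta_0-\tilde\rho)C_1T\}$. This is at most $1$ if $C_1$ is large.

\emph{Region 2: $\sum d_i\le C_1T$, and $g$ is at distance at least $\eta$ from $\pm v\phi$.} Here $g$ has supremum and variation at most $C_1$. So it lies in a fixed compact subset of $L^2$ that avoids $\pm v\phi$. For each $g_0$ in that set there is $\theta\in\theta_0\K$ with
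\begin{equation}\label{gap}
\rho\|g_0\|-\langle\theta',g_0\rangle+I(\theta)<\rho v.
\end{equation}
Indeed, if $g_0$ is not a multiple of $\phi$, take $\theta'=\rho g_0/\|g_0\|$ and apply Lemma \ref{var}. If $g_0=\pm s\phi$ with $0\le s\ne v$, take $\theta=\pm(1+y)\theta_*$. The left side is then $\rho v+y\rho(v-s)+O(y^2)$, and a small $y$ of the right sign will do.

Inequality \eqref{gap} persists, with a uniform gap, in a neighborhood of $g_0$. Finitely many such neighborhoods cover the compact set. By \eqref{L1}, Region 2 contributes at most $C\exp\{T\rho v-T/C+C\sqrt T\}\le Ce^{T\tilde\rho v}$.

\emph{Region 3: $\sum d_i\le C_1T$ and $\|g-v\phi\|<\eta$.} The neighborhood of $-v\phi$ is handled by symmetry. Let $g^\perp=g-\langle g,\phi\rangle\phi$ and $\tilde\nu=(\rho+\eta)/(v-\eta)$. Then $\|g^\perp\|<\eta$ and, for large $T$,
\begin{equation}\label{quad}
\tilde\rho\|g\|\le\tilde\rho\langle g,\phi\rangle+\tfrac12\tilde\nu\|g^\perp\|^2.
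\end{equation}
Consider the step functions on $\lceil T\rceil$ equal subintervals of $[0,1]$. Let $W$ be the image of this space under the orthogonal projection onto $\phi^\perp$, and let $P$ be the orthogonal projection onto $W$. The function $g$ is within $C_1/\sqrt T$ of such a step function. Hence $\|g^\perp\|^2\le\|Pg\|^2+C_1^2/T$.

Let $G$ be an independent standard Gaussian vector in $W$, and put $\zeta(s)=\sqrt{\tilde\nu/T}\int_0^sG$. Then $\E_G\|\zeta'\|^2\le2\tilde\nu$. The process $\int_0^\cdot G$ is a conditional expectation of a Brownian motion, so $\E_G\sup|\zeta|\le2\sqrt{\tilde\nu/T}$. We have $\E_Ge^{T\langle\zeta',g\rangle}=e^{T\tilde\nu\|Pg\|^2/2}$, and tilting by $e^{T\langle\zeta',g\rangle}$ shifts $\zeta'$ by $\tilde\nu Pg$. So, for a large constant $C_2$ and all large $T$, the event
\[
\mathcal A=\{\sup|\zeta|\le2\tilde\nu\eta,\ \|\zeta'\|\le C_2\}
\]
has tilted probability at least $1/2$. In other words,
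\[
e^{T\tilde\nu\|Pg\|^2/2}\le2\,\E_G\left[e^{T\langle\zeta',g\rangle};\mathcal A\right].
\]
By \eqref{quad}, Fubini's theorem and \eqref{L1}, Region 3 contributes at most
\[
C\,\E_G\left[\exp\{TI(\tilde\rho\theta_*/\rho+\zeta)\};\mathcal A\right].
\]
Since $\zeta'\perp\phi$, Taylor's formula and \eqref{first} show that on $\mathcal A$,
\[
TI(\tilde\rho\theta_*/\rho+\zeta)\le T\tilde\rho v+C_\eta
+\frac{\tilde\nu}2\int_0^1\bigl(\mu''(\theta_*)+C\eta\bigr)\left(\int_0^sG\right)^2ds,
\]
where $C$ does not depend on $\eta$. The last term is one half of a nonnegative quadratic form in $G$, whose trace is bounded. For small $\eta$, \eqref{second} shows that its eigenvalues are at most $1-\delta/2$. Its exponential therefore has bounded mean.
\end{proof}

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. We use the inequality of \citet{ehrhard} in the following form. If $Y$ is a convex, lower semicontinuous function of the path $B$, then
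\begin{equation}\label{ehr}
y\mapsto\Phi^{-1}(\P\{Y\le y\})\quad\text{is concave.}
\end{equation}
This applies to $\sqrt{\En(T)}$, and to the supremum of $D$ over any set of times.

\begin{proof}[Proof of Theorem \ref{tail}]
Write $\lambda=\lambda_0+Tx$ with $\lambda_0=vT^{3/2}$. Let $f(x)$ be the left side of \eqref{taileq} divided by the right side. Apply Proposition \ref{norm} with $\tilde\rho=\rho+jT^{-1/2}$, and integrate by parts. The boundary term $e^{-\tilde\rho vT}$ is negligible, so
\[
\int_{-v\sqrt T}^\infty\frac{\lambda+\rho T^{-1/2}}{T^{3/2}}\,f(x)\,e^{jx}\,dx\asymp1\qquad(j=-1,0,1).
\]
The fraction tends to $v$ on compact sets. Hence there is $K_0$ such that, for each fixed $K_1$ and all large $T$,
\begin{equation}\label{windows}
\int_{-K_0}^{K_0}f\ge\frac1C,\qquad\int_{-K_1}^{K_1}f\le C.
\end{equation}

Introduce the affine function $y_*(x)=\lambda_0+Tx+(\rho\sqrt T\,x+\ln T)/\lambda_0$. For bounded $x$,
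\[
y_*(x)^2/2=\lambda^2/2+\rho\sqrt T\,x+\ln T+O(1),
\]
so $\bar\Phi(y_*(x))$ is comparable to the right side of \eqref{taileq}. Define $\chi$ by
\[
\P\{\En(T)>\lambda^2\}=\bar\Phi\bigl(y_*(x)-\chi(x)/\lambda_0\bigr).
\]
By \eqref{ehr}, $\chi$ is convex. For bounded $x$, the ratio $\bar\Phi(y_*-b/\lambda_0)/\bar\Phi(y_*)$ increases with $b$, and it tends to $e^b$ as $T\to\infty$, locally uniformly in $b$. So it suffices to show that $\chi$ is bounded on compact sets, uniformly for large $T$.

If $\chi(x)\ge b$, then by convexity $\chi\ge b$ on $[x-1,x]$ or on $[x,x+1]$. The second part of \eqref{windows} therefore bounds $\chi$ from above on every compact set. The first part provides $x_0\in[-K_0,K_0]$ with $\chi(x_0)\ge-C$. Then $\chi(x)\ge2\chi(x_0)-\chi(2x_0-x)$ is the required lower bound.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first estimate the chance of an exceedance in a block of logarithmic time.

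\begin{lemma}\label{block}
Let $n$ be a large real number and $\ell=\ln n$. Uniformly in $1\le b\le\ell^2$ and $|x|\le\ell^{1/6}$,
\begin{equation}
\P\left\{\sup_{n\le u\le n+b}D(e^u)>\frac c{\ell^{2/3}}+\frac x\ell\right\}\asymp\frac{b\,e^{-ax}}{n\sqrt\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\e=c\ell^{-2/3}+x/\ell$. On the right side of \eqref{link}, freeze $\LL_2t$ at its smallest or at its largest value over the block, and call that value $\lambda^2/2$. Our event lies between the two events so obtained. With $T=(\e\lambda)^{-2}$, scaling shows that each of them has the probability of $\bigcup_{0\le u\le b}A_u$, where
\[
A_u=\left\{\En(Te^u,e^{u/2})>\lambda^2\right\}.
\]
This family of events is stationary in $u$. Since $v=4c^3$ and $\lambda^2=2\ell+O(\ell^2/n)$,
\[
T\asymp\ell^{1/3},\qquad\frac\lambda{\sqrt T}-vT=2\e\ell-\frac v{2\e^2\ell}+o(1)=6x+O(1).
\]
Theorem \ref{tail} applies, and $p:=\P(A_0)\asymp T^{-5/2}n^{-1}e^{-ax}$. It remains to show that
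\begin{equation}\label{goal}
\P\Bigl(\bigcup_{0\le u\le b}A_u\Bigr)\asymp bTp.
\end{equation}

If $A_u$ occurs for some $u\in[0,1/T]$, then $\En(T+2)>\lambda^2$. By Theorem \ref{tail} this has probability at most $Cp$. Stationarity gives the upper bound in \eqref{goal}.

For the lower bound, we show that an exceedance has a fair chance of being nearly the last one. By Theorem \ref{tail}, we can fix $C_3$ with
\begin{equation}\label{overshoot}
\P\{\En(T+1)>\lambda^2+C_3\}\le p/4.
\end{equation}
Suppose that $A_0$ occurs and that $\En(T+1)\le\lambda^2+C_3$. Let $h$ be the minimizer for $\En(T+1)$. Its energy on $[0,T]$ exceeds $\lambda^2$, so its energy on $[T,T+1]$ is at most $C_3$. Also $\sup_{[0,T]}|h|\le L:=\sqrt{T(\lambda^2+C_3)}$.

We will use the following \emph{shrinking}. From a function that agrees with $h$ on $[0,T]$, subtract $(d/L)\,h(\cdot\wedge T)$, where $d>0$ is bounded. This moves the function by at most $d$. It lowers the energy by at least $(2d/L-d^2/L^2)\lambda^2=(2+o(1))vTd$.

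Let $\En^+$ be the energy computed from $B(T+\cdot)-B(T)$. It is independent of $A_0$. Write $s=T(e^u-1)$, and consider two ranges of $u$.

\emph{First range: $1/T\le u\le\eta$, with $\eta$ small.} Let $f(T+\cdot)-B(T)$ be the minimizer for $\En^+(s,1)$. Follow $h$ on $[0,T]$ and $f$ on $[T+1,T+s]$. In between, use $(T+1-t)h(t)+(t-T)f(t)$. The result stays within $1$ of $B$. Since $|f-h|\le2$ on $[T,T+1]$, its energy on $[T,T+s]$ is at most $(1+\eta)\En^+(s,1)+C_\eta$. Shrink with $d=e^{u/2}-1\ge u/2$. We see that $A_u$ cannot occur unless
\begin{equation}\label{bad1}
(1+\eta)\,\En^+(s,1)>(1-\eta)vTu-C_\eta.
\end{equation}
Here $s\le e^\eta Tu$. Because $v>2\kappa$, \eqref{crude} lets us fix $\eta\in(0,1)$ so that \eqref{bad1} has probability at most $Ce^{-Tu/C}$.

\emph{Second range: $u\ge u_0$, with $u_0$ large.} Continue $h|_{[0,T]}$ by the increments of the minimizer for $\En^+(s,e^{u/2}/2)$. Then shrink with $d=e^{u_0/2}/2-1$. The result stays within $e^{u/2}$ of $B$. So $A_u$ cannot occur unless
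\begin{equation}\label{bad2}
\En^+(s,e^{u/2}/2)>vTd-C_3.
\end{equation}
By \eqref{crude}, this has probability at most $C\exp(4\kappa T-vTd/2)$. Fix $u_0$ so that the bound is at most $Ce^{-T}$.

Let $\Gamma$ be the set of points $i(u_0+1)+j/T$ in $[0,b]$, with integers $i\ge0$ and $0\le j\le\eta T$. Then $|\Gamma|\asymp bT\le CT^7$, and every positive difference of points of $\Gamma$ lies in one of the two ranges. Fix $w\in\Gamma$. If $j_0$ is a large constant, then with probability at least $1/2$ none of the events \eqref{bad1} and \eqref{bad2} occurs for $u\in\Gamma-w$ with $u\ge j_0/T$.

By independence, \eqref{overshoot} and stationarity, the following event therefore has probability at least $p/4$: $A_w$ occurs, and no $A_{w'}$ occurs with $w'\in\Gamma$ and $w'\ge w+j_0/T$. At most $j_0$ of these events can occur together. So the union in \eqref{goal} has probability at least $|\Gamma|p/(4j_0)$.
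\end{proof}

Define $n_1=3$, $\ell_j=\ln n_j$, and $n_{j+1}=n_j+\ell_j^2$. Put
\[
Y_j=\sup_{n_j\le u\le n_{j+1}}D(e^u),\qquad\e_j(x)=\frac c{\ell_j^{2/3}}+\frac x{\ell_j},\qquad
\pi_j(x)=\P\{Y_j>\e_j(x)\}.
\]
Since $\ell_{j+1}-\ell_j\sim\ell_j^2/n_j$, Lemma \ref{block} gives
\begin{equation}\label{pi}
\pi_j(x)\asymp(\ell_{j+1}-\ell_j)\,\ell_j^{-1/2}e^{-ax}\qquad(|x|\le\ell_j^{1/6}).
\end{equation}

\begin{lemma}\label{indep}
As $j\to\infty$, uniformly for $|x|\le\ell_j^{1/7}$ and bounded $y$,
\begin{equation}\label{ratio}
\pi_j(x+y)\sim e^{-ay}\pi_j(x).
\end{equation}
There are independent random variables $Y_j'$ such that, uniformly for the same $x$,
\begin{equation}\label{symdiff}
\P\bigl(\{Y_j>\e_j(x)\}\,\triangle\,\{Y_j'>\e_j(x)\}\bigr)=o(\pi_j(x)).
\end{equation}
Almost surely, $Y_j\ge Y_j'-\ell_j^{-2}$ for all large $j$.
\end{lemma}

\begin{proof}
Write $\pi_j(x)=\bar\Phi(z(x))$. By \eqref{ehr}, $z$ is concave. By \eqref{pi} and $\bar\Phi(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$, we have $z(x)\sim\sqrt{2\ell_j}$ and
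\[
z(0)\bigl(z(x)-z(0)\bigr)=ax+O(1)\qquad(|x|\le\ell_j^{1/6}).
\]
A concave function with this property has slopes $a+O(\ell_j^{-1/6})$ on the middle half of the interval. This proves \eqref{ratio}.

Let $Y_j'$ be the supremum of $D(e^u)$ over $n_j+\ell_j\le u\le n_{j+1}$, computed with $B-B(\cdot\wedge e^{n_j})$ in place of $B$. These variables depend on increments over disjoint time intervals, so they are independent. Outside an event of probability at most $4e^{-\ell_j^2/2}$, we have $\sup_{t\le e^{n_j}}|B(t)|\le\ell_je^{n_j/2}$. In that case the replacement changes $D(e^u)$ by at most $\ell_je^{-\ell_j/2}\le\ell_j^{-2}$, for the $u$ in question and large $j$. The Borel--Cantelli lemma gives the last assertion.

The probability in \eqref{symdiff} is at most
\[
4e^{-\ell_j^2/2}+\P\left\{\sup_{n_j\le u\le n_j+\ell_j}D(e^u)>\e_j(x-1)\right\}
+\pi_j(x-1/\ell_j)-\pi_j(x+1/\ell_j).
\]
This is $o(\pi_j(x))$, by Lemma \ref{block} and \eqref{ratio}.
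\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell=\LL_2t$ and $\e=c\ell^{-2/3}+x/\ell$, where $0\le x\le(4/a)\ln\ell$. Define $x_j$ by $\e_j(x_j)=\e$. For $\ell_j>\ell$,
\begin{equation}\label{xj}
x_j-\frac{x\ell_j}\ell=c\,\ell_j\left(\ell^{-2/3}-\ell_j^{-2/3}\right)\asymp\frac{\ell_j-\ell}{\ell^{2/3}}.
\end{equation}
Put
\[
\mathcal J_t=\{j:\ell<\ell_j\le\ell+\ell^{3/4}\},\qquad S_t(x)=\sum_{j\in\mathcal J_t}\pi_j(x_j).
\]
If $\ell_j>\ell+\ell^{3/4}$, then $x_j\ge\ell_j^{1/12}/C$. By \eqref{pi} and monotonicity in $x$, these blocks contribute an exceedance probability of at most $C\int_\ell^\infty\exp(-s^{1/12}/C)\,ds$. The block that contains $\ln t$ contributes $O(\ell^{3/2}e^{-\ell})$. Therefore,
\begin{equation}\label{reduce}
\P\Bigl\{\sup_{s\ge t}D(s)>\e\Bigr\}=\P\Bigl\{\max_{j\in\mathcal J_t}Y_j>\e\Bigr\}+O(\ell^{-3}).
\end{equation}

For $j\in\mathcal J_t$ we have $0\le x_j\le\ell_j^{1/7}$ and $x\ell_j/\ell=x+o(1)$. Summing \eqref{pi} with the help of \eqref{xj}, we find
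\begin{equation}\label{S}
S_t(x)\asymp\ell^{-1/2}\,\ell^{2/3}e^{-ax}=\ell^{1/6}e^{-ax}.
\end{equation}
Set $x(t)=(\ln\ell)/(6a)$ and $\beta(t)=\ln S_t(x(t))$. By \eqref{S}, $\beta$ is bounded for large $t$.

Now fix $y\in\R$ and take $x=x(t)+(\beta(t)+y)/a$. By \eqref{ratio}, $S_t(x)\to e^{-y}$. By \eqref{symdiff} and independence,
\[
\P\Bigl\{\max_{j\in\mathcal J_t}Y_j\le\e\Bigr\}
=\prod_{j\in\mathcal J_t}\bigl(1-(1+o(1))\pi_j(x_j)\bigr)+o(1)\to\exp\left(-e^{-y}\right).
\]
Together with \eqref{reduce}, this is \eqref{gumbel}.
\end{proof}

\section{Proofs of Theorems \ref{test} and \ref{strong}}

\begin{proof}[Proof of Theorem \ref{test}]
Assume first that $\psi\le\LL_3$, and write $\psi_j=\psi(e^{n_j})$. In the variable $\ell=\LL_2t$, the integral \eqref{integral} is $\int^\infty\ell^{-1/2}e^{-\psi}\,d\ell$. Since $\psi$ is monotone, \eqref{pi} shows that it converges or diverges together with each of the series
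\[
\sum_j\pi_j(\psi_j/a-1)\qquad\text{and}\qquad\sum_j\pi_j(\psi_{j+1}/a+2).
\]
For large $j$, the boundary in the theorem lies between $\e_j(\psi_j/a-1)$ and $\e_j(\psi_{j+1}/a+1)$ throughout the $j$th block.

If the integral converges, the Borel--Cantelli lemma finishes the proof. If it diverges, then by \eqref{symdiff} and independence, $Y_j'>\e_j(\psi_{j+1}/a+2)$ infinitely often a.s. By Lemma \ref{indep}, $Y_j>\e_j(\psi_{j+1}/a+1)$ infinitely often as well.

For general $\psi$, put $\tilde\psi=\min(\psi,\LL_3)$. The integral converges for $\LL_3$, so it has the same behavior for $\psi$ and $\tilde\psi$. By the case already proved, $D$ eventually stays below the boundary associated with $\LL_3$. Hence $D$ exceeds the boundaries for $\psi$ and $\tilde\psi$ at the same large times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
For $\psi=b\LL_3$ with $b>0$, the integral \eqref{integral} converges exactly when $b>1/2$. The corresponding boundary is eventually decreasing. So Theorem \ref{test} identifies the upper limit. By Theorem \ref{main}, the expression tends to $1/6$ in probability, so its lower limit is at most $1/6$.

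Fix $b\in(0,1/6)$. In the proof of Theorem \ref{main}, take $t=t_m$ with $\LL_2t_m=m\in\mathbf N$, and take $x=(b/a)\ln m$. By \eqref{symdiff} and \eqref{S}, for large $m$,
\[
\P\Bigl\{\max_{j\in\mathcal J_{t_m}}Y_j'\le\e\Bigr\}\le e^{-S_{t_m}(x)/2}\le\exp\left(-m^{1/6-b}/C\right).
\]
This is summable in $m$. By Lemma \ref{indep}, almost surely for all large $m$,
\[
\sup_{s\ge t_m}D(s)\ge\frac c{m^{2/3}}+\frac{b\ln m}{am}-\frac1{m^2}.
\]
For $t_{m-1}\le t\le t_m$, the supremum over $s\ge t$ is at least as large, and $(\LL_2t)^{-2/3}=m^{-2/3}+O(m^{-5/3})$. So the lower limit is at least $b$.
\end{proof}

\section{An Expectation Bound}

The mean has the same expansion. Here $\gamma$ is Euler's constant, which is the mean of the Gumbel law.

\begin{proposition}
With $\beta$ as in Theorem \ref{main},
\begin{equation}
\E\Bigl[\sup_{s\ge t}D(s)\Bigr]=\frac c{(\LL_2t)^{2/3}}+\frac{\frac16\LL_3t+\beta(t)+\gamma+o(1)}{a\LL_2t}
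\qquad(t\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
Let $U_t$ be the normalized variable in \eqref{gumbel}, and $\ell=\LL_2t$. It is enough to bound $\E[U_t^2]$ uniformly for large $t$.

The function $y\mapsto\Phi^{-1}(\P\{U_t\le y\})$ is concave by \eqref{ehr}. Its values at $0$ and $1$ converge to distinct limits. Hence $\P\{U_t\le-y\}\le\Phi(C-y/C)$ for $y\ge0$.

By \eqref{reduce} and \eqref{S}, $\P\{U_t>y\}\le Ce^{-y}$ for $0\le y\le3\ln\ell$. By monotonicity, it is at most $C\ell^{-3}$ for $3\ln\ell\le y\le\ell$. Finally, $U_t$ has bounded medians and is Lipschitz in Cameron--Martin directions with constant $a\sqrt{\ell/2}$. Gaussian concentration \citep{borell} gives $\P\{U_t>y\}\le\exp\{-(y-C)^2/(a^2\ell)\}$ for $y\ge\ell$. These bounds prove the claim.
\end{proof}

\section{An Application to Random Walks}

Consider a walk with independent, identically distributed steps $X_1,X_2,\dots$ such that
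\begin{equation}\label{moments}
\E[X_1]=0,\qquad\E[X_1^2]=1,\qquad\E\left[X_1^2\LL_2(|X_1|\vee e^e)\right]<\infty.
\end{equation}
Let $S(t)$ be the linear interpolation of its partial sums, and let $D_S(t)$ be defined like $D(t)$, with $S$ in place of $B$.

\begin{proposition}
Under \eqref{moments}, Theorems \ref{main}, \ref{test} and \ref{strong} hold for $D_S$, with the same $a$, $c$ and $\beta$.
\end{proposition}

\begin{proof}
We use the transfer principle of \citet{kls}. By Theorem 2 of \citet{einmahl}, the walk can be coupled with $B$ so that $|S(n)-B(n)|=o(\sqrt{n/\LL_2n})$ a.s. along the integers. The oscillation of $B$ on $[n,n+1]$ is $O(\sqrt{\ln n})$ a.s. Therefore,
\[
|D_S(t)-D(t)|\le\frac{\sup_{s\le t}|S(s)-B(s)|}{\sqrt{2t\LL_2t}}=o\left(\frac1{\LL_2t}\right)\qquad\text{a.s.}
\]
An error of this size does not affect Theorems \ref{main} and \ref{strong}. For Theorem \ref{test}, apply the Brownian statement to $\psi-1$ and to $\psi+1$.
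\end{proof}

\begin{remark}
We expect $\beta(t)$ to converge, but have not proved it. Identifying the limit would require an asymptotic equivalent in Lemma \ref{block}, including a constant of Pickands type for the clusters of exceedances.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Bolthausen(1978)]{bolt78}
E. Bolthausen (1978). On the speed of convergence in Strassen's law of the iterated logarithm. \emph{Ann. Probab.} \textbf{6}, 668--672.

\bibitem[Bolthausen(1986)]{bolt86}
E. Bolthausen (1986). Laplace approximations for sums of independent random vectors. \emph{Probab. Theory Related Fields} \textbf{72}, 305--318.

\bibitem[Borell(1975)]{borell}
C. Borell (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} \textbf{30}, 207--216.

\bibitem[Ehrhard(1983)]{ehrhard}
A. Ehrhard (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} \textbf{53}, 281--301.

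\bibitem[Einmahl(1987)]{einmahl}
U. Einmahl (1987). Strong invariance principles for partial sums of independent random vectors. \emph{Ann. Probab.} \textbf{15}, 1419--1440.

\bibitem[Erd\H{o}s(1942)]{erdos}
P. Erd\H{o}s (1942). On the law of the iterated logarithm. \emph{Ann. of Math.} \textbf{43}, 419--436.

\bibitem[Goodman and Kuelbs(1991)]{gk}
V. Goodman and J. Kuelbs (1991). Rates of clustering in Strassen's LIL for Brownian motion. \emph{J. Theoret. Probab.} \textbf{4}, 285--309.

\bibitem[Grill(1987)]{grill87}
K. Grill (1987). On the rate of convergence in Strassen's law of the iterated logarithm. \emph{Probab. Theory Related Fields} \textbf{74}, 583--589.

\bibitem[Grill(1992)]{grill92}
K. Grill (1992). Exact rate of convergence in Strassen's law of the iterated logarithm. \emph{J. Theoret. Probab.} \textbf{5}, 197--204.

\bibitem[Groeneboom(1983)]{groeneboom}
P. Groeneboom (1983). The concave majorant of Brownian motion. \emph{Ann. Probab.} \textbf{11}, 1016--1027.

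\bibitem[Khoshnevisan, Levin, and Shi(2005)]{kls}
D. Khoshnevisan, D. A. Levin, and Z. Shi (2005). An extreme-value analysis of the LIL for Brownian motion. \emph{Electron. Comm. Probab.} \textbf{10}, 196--206. Theorem numbers refer to the first version, arXiv:math/0411376.

\bibitem[Last and Penrose(2018)]{lastpenrose}
G. Last and M. Penrose (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Lifshits(1995)]{lifshits}
M. A. Lifshits (1995). \emph{Gaussian Random Functions}. Kluwer.

\bibitem[Lifshits and Podchishchailov(2024)]{lp}
M. Lifshits and A. Podchishchailov (2024). Asymptotic distribution of the derivative of the taut string accompanying Wiener process. arXiv:2411.04690.

\bibitem[Lifshits and Setterqvist(2015)]{ls}
M. Lifshits and E. Setterqvist (2015). Energy of taut strings accompanying Wiener process. \emph{Stochastic Process. Appl.} \textbf{125}, 401--427.

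\bibitem[Pickands(1969)]{pickands}
J. Pickands III (1969). Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} \textbf{145}, 51--73.

\bibitem[Schertzer(2018)]{schertzer}
E. Schertzer (2018). Renewal structure of the Brownian taut string. \emph{Stochastic Process. Appl.} \textbf{128}, 487--504.

\bibitem[Schilling, Song, and Vondra\v{c}ek(2012)]{ssv}
R. L. Schilling, R. Song, and Z. Vondra\v{c}ek (2012). \emph{Bernstein Functions}, 2nd ed. De Gruyter.

\bibitem[Strassen(1964)]{strassen}
V. Strassen (1964). An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{3}, 211--226.

\bibitem[Talagrand(1992)]{talagrand}
M. Talagrand (1992). On the rate of clustering in Strassen's LIL for Brownian motion. In \emph{Probability in Banach Spaces 8}, Birkh\"auser, 339--347.

\end{thebibliography}
\end{document}
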